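# Renormalized Effective Actions in Radially Symmetric Backgrounds: Convergent Expansions and Closed-Form Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scalar one-loop effective actions in radially symmetric SU(2) gauge fields, known so far mainly from the numerical partial wave cutoff method, are treated analytically. We prove that the small mass expansion is a convergent series in $m^2$ and $m^2\ln m$, for instanton-like fields analytic at infinity and for exponentially decaying quasi-Abelian fields. In the first case the large partial wave contribution, previously an asymptotic WKB series, becomes a convergent series at every mass. The two leading small mass coefficients of the standard instanton-like family, previously extrapolated from numerical data, are found exactly. For the BPST instanton we give each partial wave determinant explicitly at arbitrary mass, and evaluate the renormalized sum in closed form through order $(m\rho)^6$.

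## I. Introduction

Very few renormalized determinants in four dimensions are known analytically as functions of the mass. For the instanton, the massless value goes back to 't Hooft [1], but the full mass dependence was obtained only numerically, by the partial wave cutoff method [2,3]. Dunne, Hur, Lee and Min [4] applied that method to the backgrounds

$$\text{(Case 1):}\quad A_\mu=\eta_{\mu\nu a}\tau^a x_\nu\frac{H(r)}{r^2},\qquad\quad \text{(Case 2):}\quad A_\mu=\eta_{\mu\nu i}\hat u_i\,\tau^3x_\nu\, g(r).$$

They took $g$ to be a tanh-shaped bubble, and

$$H(r)=\frac{(r/\rho)^{2\alpha}}{1+(r/\rho)^{2\alpha}},\qquad \alpha\ge1. \tag{1.1}$$

The value $\alpha=1$ is the BPST instanton. Their low partial waves are computed numerically, and their high ones by an asymptotic WKB series (see also [5]). At small mass they fitted the form $A_1+A_2m^2\ln m$ to their data and left open the analytic determination of $A_1$ and $A_2$. The spinor problem in such backgrounds was studied later [6].

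For the instanton, the $m^2\ln m$ term was found in [7,8]. The most complete analytic result we know is that of Hur, Lee and Min [9]. They reached order $m^4$ by matched asymptotic expansions, with the constant at that order, $C_4=-0.382727\ldots$, evaluated numerically. To our knowledge, convergence of the expansion has not been established for any of these backgrounds.

In this paper we prove that the small mass expansion converges in Case 2, and in Case 1 for all profiles analytic at infinity. These include (1.1) with integer $\alpha$, and thus all the examples computed in [4]. For such profiles we also obtain a convergent series for the high partial waves at arbitrary mass, with an error bound. We then determine $A_1$ and $A_2$ for all real $\alpha\geq1$. For the instanton we find

$$
\begin{aligned}
\tilde\Gamma={}&A_1(1)+q\,(\Lambda+1)-q^2\left(\Lambda^2-2\Lambda+2+3\zeta_3\right)\\
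&+q^3\left(\tfrac13\Lambda^3-\tfrac12\Lambda^2-\tfrac12\Lambda+\tfrac54-\tfrac{26}{3}\zeta_3+\tfrac{20}{3}\zeta_5\right)+O(q^4\Lambda^4).
\end{aligned}\tag{1.2}
$$

Here $\tilde\Gamma$ is the renormalized scalar action of [4] at $\mu=1/\rho$, and

$$q=\tfrac14(m\rho)^2,\qquad \Lambda=\ln q+2\gamma,\qquad \zeta_k=\zeta(k).$$

The constant $A_1(1)=-\frac5{72}-\frac16\ln2-2\zeta'(-1)$ is 't Hooft's.

Several of our tools come from other contexts. Low-energy expansions for a fixed potential or a single partial wave are a classical subject [10,11]. What is needed here is uniformity in the angular momentum, so that the renormalized sum can be taken. The instanton radial equation is a reduced confluent Heun equation. Its connection formula was obtained from conformal blocks by Bonelli, Iossa, Panea Lichtig and Tanzini [12] (see also [13]), and such formulas have been used for black hole determinants [14]. We derive the version we need directly, using ideas from the Toda chain [15,16].

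Sec. II recalls the partial wave formula. Sec. III treats Case 1, Sec. IV the instanton, and Sec. V Case 2. Sec. VI contains concluding remarks.

## II. Brief Summary of the Partial Wave Formula

Set $\rho=1$, $t=\ln r$ and $\bar H=1-H$, and let a dot denote $d/dt$. We call $H$ *admissible* if it is smooth in $r^2$, $H(0)=0$, $0\le H\le1$, and $\bar H=\sum_{j\ge1}h_jr^{-2j}$ converges for large $r$. The letter $C$ denotes constants that depend only on the profile.

Label the partial wave $(l,j)$ by the positive integers $a=2l+1$ and $b=2j+1$. Then $|a-b|=1$ and the degeneracy is $ab$. For $u=r\psi$ the radial equation of [4] reads

$$\ddot u=(W+m^2e^{2t})\,u,\qquad W=a^2\bar H+b^2H-3H\bar H\equiv b^2+U. \tag{2.1}$$

Introduce

$$\hat I=b!\,(2/m)^bI_b(mr),\qquad \hat K=(m/2)^bK_b(mr)/b!.$$

Let $u\sim r^a$ at the origin, and let $u_\infty$ be the solution asymptotic to $\hat K$ at infinity. Then $u\sim J_{ab}\hat I$ at infinity, where

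$$J_{ab}(m)=u_\infty\dot u-\dot u_\infty u. \tag{2.2}$$

As $m\to0$ this tends to $J_{ab}(0)=\lim_{r\to\infty}r^{-b}u|_{m=0}$.

Our starting point is the result of [3,4] that

$$\tilde\Gamma(m)=\lim_{L\to\infty}\Big[\sum_{n=1}^{2L+1}n(n+1)\ln\big(J_{n,n+1}J_{n+1,n}\big)+S_L(m)\Big], \tag{2.3}$$

where, after dropping terms that vanish in the limit,

$$
\begin{aligned}
S_L=\int dt\,\Big\{&\Big(\frac{8L^2}{\sqrt{4+m^2r^2/L^2}}+8L+3\Big)H\bar H+\frac{11}6H^2\bar H^2+\frac13\dot H^2\\
&-\Big(H^2\bar H^2+\frac14\dot H^2\Big)\ln\frac{4L}{r}\Big\}.
\end{aligned}\tag{2.4}
$$

(The $L^2$ and $L$ terms are printed with the opposite sign in [4]. The sign above is the one that cancels the divergence of the sum.) For the instanton, (2.4) reproduces the formula of [2,9],

$$S_L=2L^2+4L-\tfrac16\ln4L+\tfrac{127}{72}+\tfrac12m^2\Big(\ln\frac m{4L}+1\Big)+o(1). \tag{2.5}$$

In general, subtract $h_1r^2/(1+r^2)^2$ from $H\bar H$ and use dominated convergence. This gives

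$$S_L=s_0(L)+s_1(L)\,m^2+\tfrac12h_1m^2\ln m+o(1). \tag{2.6}$$

We also need the uniform bound

$$|\ln J_{ab}(0)|\le C. \tag{2.7}$$

At $m=0$ the function $y=\dot u/u$ is positive, because $W\ge\min(a,b)^2$. For $c=a$ or $b$ it satisfies

$$\frac{d}{dt}(y-c)+(y+c)(y-c)=W-c^2.$$

The integrals $\int_{-\infty}^0|W-a^2|\,dt$ and $\int_0^\infty|W-b^2|\,dt$ are at most $Cb$, while the damping rate $y+c$ is at least $c$. Hence $\int_{-\infty}^0|y-a|\,dt$ and $\int_0^\infty|y-b|\,dt$ are bounded, and (2.7) follows.

## III. Non-Abelian Backgrounds

### A. Uniform Expansion of the Partial Wave Determinants

We first show that, for admissible $H$,

$$\ln J_{ab}(m)=\sum_{k\ge0}\sum_{j=0}^kd_{kj}X^k\ln^jX,\qquad X=\frac{m^2}{Rb},\qquad |d_{kj}|\le C^{k+1}, \tag{3.1}$$

whenever $X(1+|\ln X|)\le1/C$. The constants $R$ and $C$ do not depend on the partial wave.

Put $\eta=\frac14$. We have $U=(a^2-b^2-3)\bar H+3\bar H^2$ and $|a^2-b^2|\le3b$. One radius $r_1$ can therefore be chosen for all partial waves so that

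$$U=\sum_{j\ge1}U_j\,(r_1/r)^{2j}\quad(r\ge r_1),\qquad \sum_j|U_j|\le\eta b.$$

Note that $U_1=0$ when $b=1$. Let $r_2=\sqrt{\eta b}/m$ and $X=(r_1/r_2)^2$, so that $R=\eta/r_1^2$. We treat three regions.

*The region $r\le r_1$.* In the Volterra equation for $r^{-a}u$, the kernel is bounded by $(|W-a^2|+|m^2|r^2)/2a$. Its integral is bounded uniformly for complex $|X|\le1$. Hence $r_1^{-b}u$ and $r_1^{-b}\dot u/b$, evaluated at $r_1$, are holomorphic in $X$ and uniformly bounded.

*The region $r\ge r_2$.* In the variable $mr$, the mass enters only through $U=\sum_jU_jX^j(r_2/r)^{2j}$. The Volterra kernel for $u_\infty/\hat K$ is bounded by $|U|I_bK_b\le|U|/2b$, whose integral is at most $\eta/4$. We also have

$$\hat K\le r^{-b}/2b,\qquad |\dot{\hat K}|\le(b+mr)\hat K,\qquad \dot{\hat I}\hat K\le1.$$

Hence $b\,r_2^bu_\infty$ and $r_2^b\dot u_\infty$, evaluated at $r_2$, are also holomorphic and uniformly bounded for $|X|\le1$.

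*The region $r_1\le r\le r_2$.* With $\phi_\pm=\frac12(u\pm\dot u/b)$, Eq. (2.1) becomes

$$\dot\phi_\pm=\pm b\,\phi_\pm\pm\frac V{2b}(\phi_++\phi_-),\qquad V=\sum_jU_j\Big(\frac{r_1}r\Big)^{2j}+\eta b\Big(\frac r{r_2}\Big)^2.$$

Expand the transfer matrix, divided by $(r_2/r_1)^b$, in a Dyson series in $V$. Each insertion is either the mass term or one of the tail terms $U_j$. For each matrix entry, the absolute values of the coefficients of all terms with $N$ insertions add up to at most $(2\eta)^N$.

The $N$ insertions divide the region into intervals of lengths $\Delta t_0,\dots,\Delta t_N$. The ordered integral is a divided difference,

$$\int e^{-2\sum_i\nu_i\Delta t_i}=2^{-N}\sum_k\operatorname*{Res}_{\nu=k}\frac{-X^\nu}{\prod_{i=0}^N(\nu_i-\nu)},\qquad \nu_i=p_i+j_i+b\chi_i. \tag{3.2}$$

Here $p_i$ counts the mass insertions before the $i$th interval, and $j_i$ is the sum of the indices of the tail insertions after it. The number $\chi_i$ is $0$ or $1$ according as $\phi_+$ or $\phi_-$ propagates in that interval.

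All the $\nu_i$ are nonnegative integers, so $|\nu_i-\nu|\ge\frac12$ on the circle $|\nu-k|=\frac12$. The coefficient of $X^k\ln^jX$ in (3.2) is therefore at most $1/j!$. After summing over all terms it is at most $2/j!$.

Moreover, only $j\le k$ occurs. Between any two intervals $p$ increases or the tail sum decreases. Consider the intervals with $\nu_i=k$.

- If $b\ge2$, then $p+\chi$ increases strictly from one to the next. If $\chi$ is unchanged, $p$ must increase, and if $\chi$ drops, $p$ must increase by at least $b$.
- If $b=1$, then $p$ itself increases strictly. Otherwise the tail sum would drop by exactly one, which $U_1=0$ forbids.

The increasing quantity lies between $0$ and $k$, so the pole has order at most $k+1$.

Inserting the three pieces in (2.2), the powers of $r_1$ and $r_2$ cancel. Thus $J_{ab}$ is a holomorphic function of the two variables $X$ and $Y=X\ln X$, uniformly bounded for $|X|,|Y|\le\frac12$. By (2.7), its value at the origin is uniformly bounded away from zero. Its logarithm is then holomorphic and bounded on a smaller polydisc that does not depend on the partial wave. Cauchy's estimates give (3.1).

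### B. Summation over Partial Waves

Put $\theta=Cm^2(1+|\ln m|)$. By (3.1), the terms $m^{2k}\ln^jm$ of a given order $k$ in $\ln J_{ab}$ have absolute sum at most

$$C\Big(\frac{\theta\ln2b}{b}\Big)^k.$$

The degeneracy is $O(b^2)$. So for small $\theta$, the terms with $k\ge4$ are absolutely summable over $k$ and over all partial waves.

By (2.6), the rest of the bracket in (2.3) is, up to $o(1)$, a linear combination of the ten functions $m^{2k}\ln^jm$ with $j\le k\le3$. This combination converges as $L\to\infty$ for every small $m$, because the whole bracket does. The ten functions are linearly independent, so each coefficient converges separately.

We may also leave the partial waves with $n<N$ unexpanded. This gives our general result,

$$\boxed{\ \tilde\Gamma(m)=\sum_{n<N}n(n+1)\ln\big(J_{n,n+1}J_{n+1,n}\big)+\sum_{k\ge0}\sum_{j=0}^kc^{(N)}_{kj}\,m^{2k}\ln^jm .\ } \tag{3.3}$$

The series converges absolutely whenever $\theta\ln(2N)/N\le\frac12$. Truncating it at $k=K\ge3$ causes an error of at most

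$$CN^3\Big(\frac{\theta\ln2N}{N}\Big)^{K+1}. \tag{3.4}$$

For $N=1$ this proves that the small mass expansion converges and may be computed partial wave by partial wave. For any given mass the condition holds once $N$ is large enough. At that fixed cutoff the error then tends to zero geometrically with $K$.

For (1.1) with noninteger $\alpha$, the numbers $\nu_i$ lie in $\mathbb N_0+\alpha\mathbb N_0$. Choose $K>3$ outside this set. Evaluate (3.2) on disjoint circles of a small radius $\delta$ about the finitely many points below $K$, and on the line $\operatorname{Re}\nu=K$. For $\eta$ small compared with $\delta$, the same estimates give a finite expansion with a uniform remainder $O(X^K)$. The sum over partial waves goes through as before. So in this case $\tilde\Gamma$ has an asymptotic expansion in $m^{2\nu}\ln^jm$ to all orders.

### C. Results for the Leading Coefficients

Now take the profile (1.1), and put $\omega=\sqrt{\alpha^2+3}$. Since $\dot H=2\alpha H\bar H$, the massless equation is hypergeometric in $H$. Its regular solution is

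$$u_0=H^{\frac a{2\alpha}}\bar H^{-\frac b{2\alpha}}\,{}_2F_1\Big(\frac{a-b+\alpha+\omega}{2\alpha},\frac{a-b+\alpha-\omega}{2\alpha};1+\frac a\alpha;H\Big). \tag{3.5}$$

Gauss' formula gives

$$J_{ab}(0)=\frac{\Gamma(1+a/\alpha)\,\Gamma(b/\alpha)}{\Gamma\big(\frac{a+b+\alpha+\omega}{2\alpha}\big)\,\Gamma\big(\frac{a+b+\alpha-\omega}{2\alpha}\big)}.$$

Malmstén's integral for $\ln\Gamma$ then yields

$$\ln J_{n,n+1}(0)J_{n+1,n}(0)=-2\int_0^\infty\frac{dv}v\,e^{-(2n+1)v}\varphi_\alpha(v),\qquad \varphi_\alpha=\frac{\cosh\omega v-\cosh v\cosh\alpha v}{\sinh\alpha v}.$$

With $c_\alpha=(\alpha^2-1)/12\alpha$ we have $\varphi_1=\sinh v$ and

$$\varphi_\alpha=\alpha^{-1}\sinh v-2c_\alpha v^3+O(v^5).$$

The integrals in (2.4) are elementary and give

$$S_L(0)=\alpha^{-1}S_L(0)\big|_{\alpha=1}+c_\alpha\big(\tfrac43-\ln4L\big).$$

The term $\alpha^{-1}\sinh v$ thus reproduces the instanton result divided by $\alpha$. The cubic term contributes

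$$8c_\alpha\sum_{n=1}^{2L+1}\frac{n(n+1)}{(2n+1)^3}=c_\alpha\big(\ln8L+\gamma-\tfrac74\zeta_3\big)+o(1).$$

The remainder can be summed under the integral, using $\sum_nn(n+1)e^{-(2n+1)v}=1/(4\sinh^3v)$. We obtain

$$\boxed{A_1(\alpha)=\frac{A_1(1)}\alpha+c_\alpha\Big(\gamma+\ln2+\frac43-\frac74\zeta_3\Big)-\frac12\int_0^\infty\frac{\varphi_\alpha(v)-\alpha^{-1}\sinh v+2c_\alpha v^3}{v\sinh^3v}\,dv.} \tag{3.6}$$

We turn to $A_2$, with $\alpha>1$. There is then no $m^2\ln m$ term in $S_L$. In (3.2) such a term requires two of the $\nu_i$ to equal $1$, which happens only for $b=1$.

In that partial wave $U=3\bar H^2$, and

$$u_0=J_{21}(0)\big[r-\mathcal A/r+O(r^{-3})\big]$$

for some constant $\mathcal A$. Integrating the derivative of the Wronskian of $u_\infty$ and $u_0$ gives

$$J_{21}(m)=m^2\int_0^\infty r\,u_\infty u_0\,dr.$$

For $r\ge1$ we have $u_\infty=\frac m2K_1(mr)[1+O(r^{-4})]$ uniformly in small $m$, and the region $r<1$ contributes $O(m^2)$. Therefore

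$$\frac{J_{21}(m)}{J_{21}(0)}=1-\frac{\mathcal A}2m^2K_0(m)+O(m^2)=1+\frac{\mathcal A}2m^2\ln m+O(m^2). \tag{3.7}$$

The degeneracy is $2$, so $\tilde\Gamma=A_1+A_2m^2\ln m+O(m^2)$ with $A_2=\mathcal A$. Reading $\mathcal A$ off from (3.5),

$$\boxed{A_2(\alpha)=-\frac{\Gamma(-1/\alpha)}{\Gamma(1/\alpha)}\;\frac{\Gamma\big(\frac{\alpha+3+\omega}{2\alpha}\big)\,\Gamma\big(\frac{\alpha+3-\omega}{2\alpha}\big)}{\Gamma\big(\frac{\alpha+1+\omega}{2\alpha}\big)\,\Gamma\big(\frac{\alpha+1-\omega}{2\alpha}\big)}.} \tag{3.8}$$

As $\alpha\to1$ this tends to the instanton value $\frac12$. The formulas evaluate to $A_1(2)\approx0.12976$, $A_2(2)\approx0.3059$ and $A_2(3)\approx0.2918$. The extrapolated values in [4] are $0.129759$, $0.305(81)$ and $0.291(68)$.

## IV. The Instanton Background

### A. Exact Partial Wave Determinants at Arbitrary Mass

Set $\alpha=1$ and $z=r^2$, and write $u=(1+z)^{-1/2}\sum_\tau c(\tau)z^{\tau+1/2}$. Then (2.1) becomes

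$$e(\tau)c(\tau+1)+d(\tau)c(\tau)-q\,c(\tau-1)=0, \tag{4.1}$$

where

$$d(\tau)=\tau^2-\lambda^2,\qquad e(\tau)=(\tau+1-\tau_0)(\tau+2+\tau_0),\qquad \lambda^2=\frac{b^2}4+q,\qquad \tau_0=\frac{a-1}2.$$

With $\varrho(\tau)=q\,e(\tau)/[d(\tau)d(\tau+1)]$, define the half-infinite Hill determinants

$$\kappa(\tau)=\frac{\sum_S\prod_{j\in S}\varrho(\tau+j)}{\Gamma(1+\tau+\lambda)\Gamma(1+\tau-\lambda)},\qquad \bar\kappa(\tau)=\frac{\sum_S\prod_{j\in S}\varrho(\tau-1-j)}{\Gamma(1-\tau+\lambda)\Gamma(1-\tau-\lambda)}. \tag{4.2}$$

Here $S$ runs over the finite sets of positive integers with no two consecutive elements.

Since $\varrho=O(\tau^{-2})$, the sums converge for every mass. The gamma functions cancel their poles, so $\kappa$ and $\bar\kappa$ are entire. Separating the sets that contain $1$ gives

$$\kappa(\tau-1)=d(\tau)\kappa(\tau)+qe(\tau)\kappa(\tau+1),\qquad \bar\kappa(\tau+1)=d(\tau)\bar\kappa(\tau)+qe(\tau-1)\bar\kappa(\tau-1). \tag{4.3}$$

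Hence $q^\tau\kappa(\tau)$ and $p(\tau)\bar\kappa(\tau)$ both solve (4.1), where $p(\tau)=\Gamma(\tau_0-\tau)/\Gamma(\tau+\tau_0+2)$. Their Casoratian is proportional to

$$\Delta(\tau)\equiv\bar\kappa(\tau+1)\kappa(\tau)+qe(\tau)\bar\kappa(\tau)\kappa(\tau+1)=\frac{\cos2\pi\sigma-\cos2\pi\tau}{2\pi^2}. \tag{4.4}$$

The last form holds for some $\sigma$ because $\Delta$ is entire, is periodic by (4.3), and is asymptotic to $-\cos(2\pi\tau)/2\pi^2$ as $\operatorname{Im}\tau\to\pm\infty$. Setting $\tau=0$ determines the Floquet exponent $\sigma$.

Assume for now generic parameters, so that the lattices $\tau_0+\mathbb Z$ and $\pm\sigma+\mathbb Z$ are distinct. Consider

$$\int\frac{d\tau}{2\pi i}\,\frac{p(\tau)\bar\kappa(\tau)}{\Delta(\tau)}\,z^{\tau+1/2}$$

along a vertical line to the left of $\tau_0$. By Stirling's formula the factor multiplying $z^{\tau+1/2}$ is $O(|\tau|^{-3}e^{-\pi|\operatorname{Im}\tau|})$ away from its poles. The integral is thus analytic along $z>0$. We may close the contour to the right for $z<1$ and to the left for $z>1$.

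There are two kinds of poles, and the residues of each family solve (4.1).

- The poles at $\tau_0+k$, $k\ge0$, give the solution regular at the origin. Since $e(\tau_0-1)=0$, we have $\Delta(\tau_0)=\bar\kappa(\tau_0)\kappa(\tau_0-1)$. Their residues therefore sum to $-(1+z)^{1/2}u/[a!\,\kappa(\tau_0-1)]$.
- At $\pm\sigma+k$ the Casoratian vanishes, so the residues are proportional to $q^\tau\kappa(\tau)z^{\tau+1/2}$. Their sum over the poles on the right converges for all $z$.

Comparing the two evaluations, $(1+z)^{1/2}u$ equals, for $z>1$, $a!\,\kappa(\tau_0-1)$ times the sum of the residues at all points $\pm\sigma+\mathbb Z$.

Finally, $\kappa(\tau)\Gamma(1+\tau)^2\to1$ as $\operatorname{Re}\tau\to+\infty$. Hence $\sum_{\tau\in\pm\sigma+\mathbb Z}(qz)^\tau\kappa(\tau)\sim I_b(mr)$ at large $r$, and we arrive at

$$\boxed{J_{ab}=\frac{a!}{b!}\,q^{b/2}\big[T(\sigma)+T(-\sigma)\big],\qquad T(\sigma)=\frac{\pi\,\kappa(\tau_0-1)}{\sin2\pi\sigma}\,\frac{\Gamma(\tau_0-\sigma)\,\bar\kappa(\sigma)}{\Gamma(\tau_0+\sigma+2)\,\kappa(\sigma)}\,q^{-\sigma}.} \tag{4.5}$$

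This holds at every mass, and by continuity at exceptional parameter values. With (3.3), it determines the instanton determinant at any mass without solving a differential equation.

### B. Small Mass Form of the Exact Result

Let $s=2\sigma$ be noninteger, and regard $s$, $a$ and $q$ as independent. By (4.3), the condition $\Delta(\sigma)=0$ is

$$d(\sigma)+\cfrac{qe(\sigma)}{d(\sigma+1)+\cfrac{qe(\sigma+1)}{d(\sigma+2)+\cdots}}+\cfrac{qe(\sigma-1)}{d(\sigma-1)+\cfrac{qe(\sigma-2)}{d(\sigma-2)+\cdots}}=0.$$

Solve this for $B\equiv(b^2-s^2)/4=\sum_{k\ge1}B_kq^k$. The coefficients are rational and even in both $s$ and $a$. Those we need are

$$
\begin{gathered}
B_1=\frac{a^2-s^2-3}{2(s^2-1)},\qquad B_3\big|_{a=s+1}=\frac2{a^5},\\
B_2=\frac1{8(s^2-4)}\Big[1-\frac{6(a^2+4)}{s^2-1}+\frac{(5s^2+7)(a^2-4)^2}{(s^2-1)^3}\Big].
\end{gathered}\tag{4.6}
$$

We now show that

$$T(\sigma)=\frac{\Gamma(s)\,\Gamma(1+s)\,q^{-s/2}}{\Gamma\big(\frac{a+s-1}2\big)\,\Gamma\big(\frac{a+s+3}2\big)}\;e^{\mathcal R},\qquad \mathcal R=-(\partial_s+\partial_a)\sum_{k\ge1}\frac{B_k}kq^k. \tag{4.7}$$

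This is the form familiar from [12], and the argument follows the variational idea of [16].

Write

$$\kappa=\frac{e^{\Phi_+(\tau)}}{\Gamma(1+\tau+\sigma)\Gamma(1+\tau-\sigma)},\qquad \bar\kappa=\frac{e^{\Phi_-(\tau)}}{\Gamma(1-\tau+\sigma)\Gamma(1-\tau-\sigma)}.$$

Then (4.5) takes the form (4.7) with $\mathcal R=\Phi_+(\tau_0-1)+\Phi_-(\sigma)-\Phi_+(\sigma)$. Eq. (4.4) becomes

$$1-\mathcal Y=e^{\Phi_-(\tau+1)+\Phi_+(\tau)},\qquad \mathcal Y\equiv\hat\varrho\,e^{\Phi_-(\tau)+\Phi_+(\tau+1)}, \tag{4.8}$$

where $\hat\varrho$ is $\varrho$ with $\lambda$ replaced by $\sigma$.

At each order in $q$, the poles of $\Phi_+(\tau)$ lie at $\pm\sigma-1-j$, and those of $\Phi_-(\tau+1)$ at $\pm\sigma+j$, with $j\ge0$. These functions vanish at infinity in the right and left half-planes respectively. Induction on (4.8) then shows that they are rational at each order. The large-$\tau$ limit of (4.3) gives $\Phi_+\sim-B/\tau$.

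Take $\delta_1=q\partial_q$ and $\delta_2=\partial_s+\partial_a-\frac12\partial_\tau$. Integrate the identity

$$\delta_1\ln\mathcal Y\;\delta_2\ln(1-\mathcal Y)=\delta_2\ln\mathcal Y\;\delta_1\ln(1-\mathcal Y)$$

upward along a contour that separates the two sets of poles and has $\tau_0-1$ on its right.

Products $\Phi_+\Phi_+$ and $\Phi_-\Phi_-$ integrate to zero. The mixed products are symmetric in $\delta_1$ and $\delta_2$ after a unit shift of $\tau$, so they cancel between the two sides. For the remaining terms we use

$$\delta_1\ln\hat\varrho=1,\qquad \delta_2\ln\hat\varrho=\frac1{\tau-\sigma}+\frac1{\tau+1-\sigma}-\frac1{\tau+1-\tau_0}.$$

The left side gives $-(\partial_s+\partial_a)B$ and the right side gives $q\partial_q\mathcal R$. This proves (4.7).

### C. Results for the Total One-loop Effective Action

For integer $b$ the two terms of (4.5) have poles that cancel each other. We therefore shift $n\to n+\delta$. Since $J_{ab}$ is holomorphic in $\delta$, averaging over a small circle shows that each small mass coefficient is the constant term of a Laurent expansion in $\delta$.

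Label the partial wave $(a,b)=(n+1,n)$ by $\beta=n$, and $(n,n+1)$ by $\beta=-n-1$. Put

$$\varsigma=\operatorname{sgn}\beta,\qquad w=\beta(\beta+1),\qquad v_j=\frac1{\beta+j},\qquad \varsigma s=\beta+2\epsilon.$$

Then $w$ is the degeneracy, $\varsigma a=\beta+1$, and $\partial_s+\partial_a=\varsigma\,\partial_\beta$ at fixed $\epsilon$. Writing $B=\sum B_{kj}q^k\epsilon^j$, Eq. (4.6) gives

$$
\begin{gathered}
B_{10}=v_1,\qquad B_{20}=v_1^3,\qquad B_{30}=2v_1^5,\qquad B_{11}=-2v_{-1}-2v_1^2,\\
B_{12}=4v_{-1}^2+v_{-1}-v_1+4v_1^3,\qquad B_{21}=4v_{-1}^2+2v_{-1}-3v_{-2}+v_2+2v_1^2-6v_1^4 .
\end{gathered}
$$

The shift $\epsilon$ is fixed by $\epsilon(\epsilon+\beta)+B=0$. With $Z=T(-\sigma)/T(\sigma)$, Eqs. (4.5) and (4.7) give

$$\ln\frac{J_{ab}(m)}{J_{ab}(0)}=2\ln\frac{\Gamma(n+1+2\varsigma\epsilon)}{\Gamma(n+1+\varsigma\epsilon)}+\varsigma\,(Q-\epsilon\ln q)+\ln(1+Z), \tag{4.9}$$

$$Q=\ln\frac{1+\epsilon v_0}{(1+2\epsilon v_0)(1+\epsilon v_1)}-\sum_{k,j}\frac{q^k\epsilon^j}k\,\partial_\beta B_{kj}.$$

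Expanding $w\epsilon=\sum e_kq^k$ and $wQ=\sum f_kq^k$, we find $e_1=-1$, $f_1=1+v_0$, and

$$
\begin{aligned}
e_2={}&-v_0^2+v_0+v_1^2+v_1-2v_{-1},\\
f_2={}&\tfrac52v_0^3-\tfrac32v_0^2-4v_0+v_1^3+v_1^2+v_1+2v_{-1}^2+3v_{-1},\\
e_3={}&-2v_0^4+4v_0^3+4v_0^2-6v_0-2v_1^4-4v_1^3-2v_1^2+3v_1\\
&-2v_{-1}^2+5v_{-1}-\tfrac32v_{-2}-\tfrac12v_2,\\
f_3={}&\tfrac{22}3v_0^5-\tfrac{38}3v_0^4-8v_0^3+10v_0^2-\tfrac{13}2v_0-4v_1^5-8v_1^4-8v_1^3-3v_1^2+\tfrac{13}2v_1\\
&+4v_{-1}^3-5v_{-1}^2-\tfrac12v_{-1}+\tfrac32v_{-2}^2+\tfrac54v_{-2}-\tfrac12v_2^2-\tfrac34v_2 .
\end{aligned}
$$

The ratio $Z$ is of order $q^{b+1}$. For $\beta=b$,

$$
\begin{aligned}
wZ=-\Gamma(-b)^2q^{b+1}\Big\{w+q\Big[&w(B_{11}-e_2)-2\ln q+4\psi(1-b)+2\psi(b)\\
&+\frac3b-\frac1{b+1}-1+2\gamma\Big]+\cdots\Big\},
\end{aligned}
$$

and for $\beta=-b$,

$$wZ=-\frac b{b-1}\,\Gamma(-b)^2q^{b+1}+\cdots .$$

Through order $q^3$, only $\beta=1,\pm2$ contribute to $Z$, and $\ln(1+Z)$ may be replaced by $Z$.

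Now add the two partial waves with the same $n$, weighted by $w$. At order $q$ the result is $1/n+1/(n+1)$. Summing this and adding (2.5) gives $q(\Lambda+1)$.

At order $q^k$ with $k=2,3$, the part not involving $Z$ is

$$[G_k(n)-G_k(n+1)]\,[2\psi(n+1)-\ln q]+[F_k(n)-F_k(n+1)]\,\psi'(n+1)+f_k(n)-f_k(-n-1),$$

where

$$
\begin{aligned}
G_2&=-\frac2{n^2}-\frac4{n^2-1}, &\qquad F_2&=\frac6n,\\
G_3&=\frac4{n^2}-\frac2{(n-1)^2}-\frac2{(n+1)^2}+\frac6{n^2-1}-\frac6{n^2-4}, & F_3&=\frac{12}{n(n^2-1)}.
\end{aligned}
$$

Summation by parts over $n=1+\delta,2+\delta,\dots$ leaves rational sums and the boundary term

$$G_k(1+\delta)\,[2\psi(1+\delta)-\ln q]+F_k(1+\delta)\,\psi'(1+\delta).$$

The constant terms in $\delta$ are as follows.

| Contribution | Order $q^2$ | Order $q^3$ |
|---|---|---|
| Boundary term | $\Lambda+2\zeta_2$ | $-4\Lambda-3\zeta_2-8\zeta_3$ |
| $\sum_n(2G_k/n-F_k/n^2)$ | $4-10\zeta_3$ | $20\zeta_3-\frac{17}4$ |
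| $\sum_n[f_k(n)-f_k(-n-1)]$ | $7\zeta_3-5$ | $\frac{20}3\zeta_5-24\zeta_3+\frac{51}4$ |
| $wZ$, $\beta=1$ | $-\Lambda^2+\Lambda-1-2\zeta_2$ | $\frac13\Lambda^3+\frac12\Lambda^2-\frac32\Lambda+\frac74+5\zeta_2+\frac{10}3\zeta_3$ |
| $wZ$, $\beta=2$ | $0$ | $-\frac34\Lambda^2+\frac{13}4\Lambda-\frac{41}8-\frac32\zeta_2$ |
| $wZ$, $\beta=-2$ | $0$ | $-\frac14\Lambda^2+\frac74\Lambda-\frac{31}8-\frac12\zeta_2$ |

Adding each column gives (1.2), and the remainder there is controlled by (3.3). Any higher order follows from (4.9) in the same way.

There are three checks on this calculation.

1. The poles in $\delta$ cancel separately in each of the partial waves $\beta=1,\pm2$.
2. For $k=1,2,3$ and large $\beta$, we have $-\beta^{2k-2}e_k\to1,3,10$ and $\beta^{2k-2}f_k\to1,\frac72,\frac{37}3$. These agree with the leading WKB expression for (4.9),
$$\frac12\int_0^\infty\frac{dz}{z(1+z)}\Big[\Big(1+\frac{4qz}{b^2}\Big)^{-1/2}-1\Big].$$
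3. The $m^2$ term and the $m^4$ logarithms agree with [9]. The constant evaluated numerically there as $-0.382727$ is
$$C_4=-\frac18-\frac3{16}\zeta_3+\frac{\gamma-\ln2}4-\frac{(\gamma-\ln2)^2}4=-0.3827286\ldots$$

The effective action of a quark in the instanton field follows from the relation [8,9]

$$\Gamma^F=-\ln(m/\mu)-\tfrac13\ln(\mu\rho)-2\tilde\Gamma.$$

## V. Quasi-Abelian Background Fields

In Case 2, let $g$ be smooth and decay exponentially together with its derivatives. The partial waves obey (2.1) with [4]

$$a=b=2l+1,\qquad U=4l_3r^2g+r^4g^2,\qquad |l_3|\le l,$$

and each has multiplicity $2b$. The subtraction term of [4] depends on $m$ only through smooth functions of $m^2r^2/L^2$, so it has the form (2.6) with $h_1=0$. Also $|U|\le Cb\,r^2e^{-cr}$ for some $c>0$, and $W\ge b^2-4l_3^2>0$. Hence (2.7) holds as before.

On series $f=\sum_{j\le k}f_{kj}m^{2k}\ln^jm$, introduce the submultiplicative norm

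$$\|f\|=\sum|f_{kj}|\,R^{2k}\,b^{\min(k,4)}.$$

In the standard series for $r^{-b}\hat I$ and $2b\,r^b\hat K$, the coefficients of $(mr)^{2k}$ and $(mr)^{2k}\ln mr$ are at most $C^kb^{-\min(k,4)}/(2k)!$. Both functions thus have norm at most $C(1+r)e^{CRr}$.

Now iterate

$$u(t)=\hat I(t)+\int_{-\infty}^t\big[\hat I(t)\hat K(t')-\hat K(t)\hat I(t')\big]U(t')u(t')\,dt',\qquad J=1+\int\hat KUu\,dt.$$

In the $N$th term the powers $r^{\pm b}$ combine into a factor at most one, and there are $N$ factors of $\hat K$. Its norm is therefore at most

$$\frac1{N!}\Big(\frac Cb\int|U|\,(1+r)^2e^{2CRr}\,dt\Big)^N.$$

For small $R$ this gives $\|J\|\le C$. Reducing $R$ further makes $\|J/J(0)-1\|\le\frac12$, and so $\|\ln J\|\le C$ in every partial wave.

The coefficients with $k\ge4$ are thus $O(b^{-4}R^{-2k})$, while the total multiplicity at given $b$ is $2b^2$. The argument of Sec. III B now shows that the small mass expansion converges in Case 2 as well.

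The $m^2\ln m$ term comes only from $b=1$, and the argument leading to (3.7) applies. It gives

$$A_2=\frac12\int_0^\infty r^4g^2u_0\,dr,$$

where $u_0$ is the regular massless solution with $l=0$, normalized by $u_0\sim r$ at infinity. This coefficient is positive unless $g$ vanishes.

## VI. Conclusions

We have shown that the small mass expansion converges for both classes of backgrounds of [4], in Case 1 when the profile is analytic at infinity. For those profiles, (3.3) and (3.4) replace the asymptotic treatment of the high partial waves by a convergent one at every mass. Eqs. (3.6) and (3.8) answer the question about $A_1$ and $A_2$ raised in [4]. For the instanton, (4.5) gives the partial wave determinants exactly, and (1.2) puts the $m^4$ term in closed form and adds the $m^6$ term.

Some limitations should be noted. We take the renormalized formula (2.3), and its Case 2 counterpart, from [3,4]. We have not computed the constants in (3.4) or the radius of convergence, and the truncation (1.2) should not be used at $m\rho\sim1$. There one needs (3.3) with the low partial waves kept exact. For noninteger $\alpha$ we have proved only an asymptotic expansion.

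A natural next step is the spinor problem in backgrounds that are not self-dual [6]. There the radial equations are coupled, and zero modes must be separated before a bound like (2.7) can hold.
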